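\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Whitney 2-isomorphism theorem for shellable complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The chamber system of a pure simplicial complex records which sets of facets share a ridge. We determine exactly how much of a shellable complex can be recovered from it: two shellable complexes have isomorphic chamber systems if and only if, after coning, they are related by a sequence of twists analogous to those in Whitney's 2-isomorphism theorem for graphs. Only one of the two complexes need be assumed shellable. A shellable complex maximizes the number of vertices minus the dimension among all pure complexes with its chamber system, and every complex attaining the maximum is shellable and is obtained by twisting.

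It follows that shellable doubly Cohen--Macaulay complexes are determined by their chamber systems among shellable complexes of the same dimension. This carries the reconstruction theorems of Blind--Mani and Kalai for polytopes, and of Yang for shellable spheres, beyond manifolds. We also show that the chamber system of a shellable complex determines the graded Betti numbers of its Stanley--Reisner ring, and we give applications to maximal chain descent orders of posets.
\end{abstract}

\section{Introduction}

A shelling builds a simplicial complex one facet at a time, and much of its structure can be described using only the moves between adjacent facets. Lacina \cite{Lacina} developed this point of view for lexicographic shellability. A CL-labeling orients certain moves between the maximal chains of a poset, and the resulting maximal chain descent order has as its linear extensions all the shellings with the lexicographic restriction map. This raises the question of how much of a poset, or of any shellable complex, is remembered by the moves alone. In this paper, we answer that question for all pure shellable complexes.

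For spheres the question has a long history. Blind and Mani \cite{BlindMani} proved that a simplicial polytope is determined by its facet-ridge graph, and Kalai \cite{Kalai} gave a short proof based on shellings. Blind and Mani asked whether the same holds for all simplicial spheres, and Kalai conjectured that it does (see \cite{CD}). Ceballos and Doolittle \cite{CD} proved it for spherical subword complexes of finite type. Yang \cite{Yang} then proved that two shellable spheres with isomorphic facet-ridge graphs are isomorphic.

No such statement holds for shellable complexes in general. Consider the two triangulated hexagons in Figure~\ref{fig:hexagons}. The first has facets $123,134,145,156$, and the second has facets $123,134,145,456$. They are not isomorphic, yet in each the four facets $F_1,F_2,F_3,F_4$ form a path. The second is obtained from the first by cutting along the edge $14$ and exchanging $1$ and $4$ on one side. We call such an operation a twist. In general, the cut may run along any separating collection of ridges that all contain one edge (Definition~\ref{def:twist}).

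\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=1.1]
\foreach \n/\a in {1/180,2/120,3/60,4/0,5/300,6/240}
 {\coordinate (p\n) at (\a:1); \node at (\a:1.28) {$\n$};}
\draw (p1)--(p2)--(p3)--(p4)--(p5)--(p6)--cycle;
\draw (p1)--(p3) (p1)--(p5);
\draw[blue,very thick] (p1)--(p4);
\begin{scope}[xshift=4.2cm]
\foreach \n/\a in {1/180,2/120,3/60,4/0,6/300,5/240}
 {\coordinate (q\n) at (\a:1); \node at (\a:1.28) {$\n$};}
\draw (q1)--(q2)--(q3)--(q4)--(q6)--(q5)--cycle;
\draw (q1)--(q3) (q4)--(q5);
\draw[blue,very thick] (q1)--(q4);
\end{scope}
\end{tikzpicture}
\caption{Two shellable complexes related by a twist at the edge $14$.}
\label{fig:hexagons}
\end{figure}

The same example shows what does survive. For each vertex, take the facets which avoid it and divide them into connected components under adjacency. We call these components regions. Both hexagons have the regions
\[
\set{F_1},\quad \set{F_1,F_2},\quad \set{F_1,F_2,F_3},\quad \set{F_2,F_3,F_4},\quad \set{F_3,F_4},\quad \set{F_4}.
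\]
They differ only in which regions belong to the same vertex.

Our main theorem says that this is the general picture. The chamber system of a pure complex consists of its facets, as an abstract set, together with the information of which sets of facets share a ridge. For pseudomanifolds and for order complexes this is the same data as the facet-ridge graph. If $\Delta$ has $n$ vertices and its facets have $d$ elements, we write $c(\Delta)=n-d$. This is the entry $h_1$ of the $h$-vector.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a pure shellable complex, let $\Delta'$ be any pure complex, and let $\varphi$ be an isomorphism from the chamber system of $\Delta$ to that of $\Delta'$. Then $c(\Delta')\leq c(\Delta)$, and the following are equivalent:
\begin{itemize}
\item[(1)] $c(\Delta')=c(\Delta)$.
\item[(2)] $\Delta'$ is shellable.
\item[(3)] $\varphi$ induces a bijection from the regions of $\Delta$ to the regions of $\Delta'$.
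\item[(4)] After cone vertices are added to $\Delta$ and $\Delta'$, the map $\varphi$ is induced by a sequence of twists followed by a simplicial isomorphism.
\end{itemize}
When these hold, $\varphi$ induces a bijection from the shellings of $\Delta$ to the shellings of $\Delta'$, and the two Stanley--Reisner rings have the same graded Betti numbers over every field.
\end{theorem}

Conversely, coning and twisting a shellable complex preserve its chamber system and its shellability. So Theorem~\ref{thm:main} classifies the shellable complexes with a given chamber system, much as Whitney's theorem \cite{Whitney} classifies the graphs with a given cycle matroid. Whitney's theorem shows that $3$-connected graphs are rigid. Here that role is played by the doubly Cohen--Macaulay complexes.

\begin{corollary}\label{cor:rigid}
Let $\Delta$ be shellable and doubly Cohen--Macaulay. Let $\Delta'$ be a pure complex of the same dimension which is shellable or which has at least as many vertices as $\Delta$. Then every isomorphism of their chamber systems is induced by a unique simplicial isomorphism $\Delta\to\Delta'$.
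\end{corollary}

This contains the theorems of Blind--Mani and Yang, and even for spheres it replaces every topological hypothesis on $\Delta'$ by a count of vertices. It also applies to the independence complexes of matroids without coloops and to the order complexes of geometric lattices \cite{Baclawski}. We do not settle Kalai's conjecture. Corollary~\ref{cor:rigid} shows that if one sphere in a counterexample is shellable, then the other has strictly fewer vertices.

Several ingredients have precedents. Counting, for each facet, the ridges it shares with earlier facets is Kalai's idea \cite{Kalai}, and Hachimori and Moriyama \cite{HM} applied it to general complexes. Splitting a vertex according to its regions is the operation known in commutative algebra as separation of a variable \cite{ABHL}. Fl{\o}ystad and Orlich \cite{FO} found common separated models, indexed by trees, for triangulated polygons and stacked complexes. This is the tree-like case of the phenomenon in Theorem~\ref{thm:main}. For matroids, a related reconstruction theorem from the basis graph is due to Holzmann, Norton, and Tobey \cite{HNT}. The main new step is Lemma~\ref{lem:matching}. Although the vertices of corresponding facets cannot be matched consistently, we show that the vertices \emph{missing} from them can.

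The paper is organized as follows. Section~\ref{sec:background} reviews shellings and chamber systems. Section~\ref{sec:regions} introduces regions and twists and proves their basic properties. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:rigid}. Section~\ref{sec:algorithm} shows how to compute the regions in polynomial time from the chamber system and a shelling order. Section~\ref{sec:examples} treats posets and gives examples showing that the hypotheses are needed.

\section{Background on Shellings and Chamber Systems}\label{sec:background}

\subsection{Simplicial Complexes and Shellings}

All simplicial complexes are finite and pure, and every vertex lies in a facet. Suppose the facets of $\Delta$ have $d$ elements. A \textbf{ridge} is a face with $d-1$ elements. Two facets are \textbf{adjacent} if their intersection is a ridge, and this relation defines the \textbf{facet-ridge graph}. A \textbf{gallery} is a walk in this graph. A \textbf{cone vertex} is a vertex lying in every facet, and \textbf{coning} means adding one new vertex to every facet.

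Given a total order $F_1,\dots,F_t$ of the facets, let $\Delta_j$ be the complex generated by $F_1,\dots,F_j$. The order is a \textbf{shelling} if for all $i<j$ there is some $k<j$ with $F_j\setminus F_k=\set{x}$ for a vertex $x\notin F_i$. For $j\geq 2$, the \textbf{restriction face} of $F_j$ is
\[
R(F_j)=\set{x\in F_j : F_j\setminus\set{x}\in\Delta_{j-1}}.
\]
The order is a shelling exactly when $R(F_j)\notin\Delta_{j-1}$ for all $j\geq2$. In that case each $\Delta_j$ is itself shellable. We will use the following standard fact repeatedly.

\begin{lemma}\label{lem:connected}
In a shellable complex, any two facets containing a face $e$ are joined by a gallery of facets containing $e$.
\end{lemma}

\begin{proof}
Suppose $e\subseteq F_i\cap F_j$ with $i<j$. The facet $F_k$ in the definition of a shelling precedes $F_j$, is adjacent to it, and contains $e$. By induction, $F_j$ is joined in the required way to the first facet containing $e$.
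\end{proof}

For a field $\Bbbk$, the \textbf{Stanley--Reisner ring} $\Bbbk[\Delta]$ is the quotient of the polynomial ring with one variable $x_v$ for each vertex by the ideal $I_\Delta$ generated by the squarefree monomials of the nonfaces. Its graded Betti numbers are taken over that polynomial ring, and they are unchanged by coning. The complex is \textbf{doubly Cohen--Macaulay} \cite{Baclawski} if it is Cohen--Macaulay and deleting any one vertex leaves a Cohen--Macaulay complex of the same dimension. All we need about Cohen--Macaulay complexes is that they are pure and have connected facet-ridge graphs.

\subsection{Chamber Systems}

A \textbf{panel} of $\Delta$ is a ridge contained in at least two facets. A panel is determined by the set of facets containing it.

\begin{definition}
The \textbf{chamber system} of $\Delta$ is the set of its facets together with the family of subsets $\set{F : F\supset f}$, one for each panel $f$. An \textbf{isomorphism} of chamber systems is a bijection of facets carrying one family onto the other.
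\end{definition}

Such an isomorphism $\varphi$ also gives a bijection of panels. We write $F'$ and $f'$ for the images of a facet $F$ and a panel $f$, so $f\subset F$ if and only if $f'\subset F'$. The two complexes may have different dimensions. For instance, coning does not change the chamber system.

\begin{remark}
If every ridge lies in at most two facets, the chamber system is just the facet-ridge graph. In general the graph forgets slightly more. The three edges of a triangle and the three edges of the star $K_{1,3}$ have the same facet-ridge graph but different chamber systems.
\end{remark}

\section{Regions and Twists: Definitions and Fundamental Properties}\label{sec:regions}

\subsection{Regions and Twists}

\begin{definition}
For a vertex $v$ of $\Delta$, let $A(v)$ be the set of facets not containing $v$. The \textbf{regions of $v$} are the connected components of $A(v)$ in the facet-ridge graph. A \textbf{region of $\Delta$} is a region of one of its vertices.
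\end{definition}

A vertex has no regions exactly when it is a cone vertex. If the facet-ridge graph is connected, then a region $K$ belongs to only one vertex. Indeed, some $F\in K$ is adjacent to some $G\notin K$, and the vertex must be the unique element of $G\setminus F$.

\begin{definition}\label{def:twist}
Let $a$ and $b$ be distinct vertices of $\Delta$. Let $\A$ be a set of facets such that $a,b\in F\cap G$ whenever a facet $F\in\A$ is adjacent to a facet $G\notin\A$. The \textbf{twist} of $\Delta$ at $a,b$ along $\A$ is the complex obtained by exchanging $a$ and $b$ in each facet in $\A$ and keeping the other facets unchanged.
\end{definition}

\begin{lemma}\label{lem:twist}
A twist of a shellable complex preserves the vertex set and induces an isomorphism of chamber systems. It is undone by another twist.
\end{lemma}

\begin{proof}
Write $F^\tau$ for the image of a facet $F$. The statement is clear if $\A$ is empty or contains every facet. Otherwise some facet contains both $a$ and $b$, so the vertex set is unchanged.

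Let $F\in\A$ and $G\notin\A$, and put
\[
e=(F\cap G)\setminus\set{a,b}=(F^\tau\cap G)\setminus\set{a,b}.
\]
By Lemma~\ref{lem:connected}, a gallery of facets containing $e$ runs from $F$ to $G$. At some step it leaves $\A$, so $e\cup\set{a,b}$ lies in a ridge. Thus $|e|\leq d-3$. If either $F\cap G$ or $F^\tau\cap G$ has at least $d-1$ elements, it must therefore contain both $a$ and $b$, and then $F^\tau=F$.

Hence $F\mapsto F^\tau$ is injective. Moreover, a set of facets meeting both $\A$ and its complement shares a ridge before the twist if and only if it does so afterwards. For a set of facets lying on one side this is immediate. So the chamber system is preserved. The same vertices and the image of $\A$ define the inverse twist.
\end{proof}

\subsection{Splitting a Vertex}

Next we show that any two regions of a vertex can be assigned to different vertices without changing the features of interest.

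\begin{definition}
Let $v$ be a vertex of $\Delta$, and write $A(v)=A_1\sqcup A_2$, where $A_1$ and $A_2$ are nonempty unions of regions of $v$. Let $w$ be a new vertex. The corresponding \textbf{splitting} of $\Delta$ is the complex $\Delta^+$ with facets
\[
F^+=\begin{cases}F\cup\set{v} & \text{if } F\in A_1,\\ F\cup\set{w} & \text{otherwise.}\end{cases}
\]
\end{definition}

Thus $F^+$ avoids $w$ exactly when $F\in A_1$, and it avoids $v$ exactly when $F\in A_2$.

\begin{lemma}\label{lem:split}
Let $\Delta^+$ be a splitting of a shellable complex $\Delta$.
\begin{itemize}
\item[(a)] $\Delta^+$ is a twist of the cone over $\Delta$. The map $F\mapsto F^+$ is an isomorphism of chamber systems which induces a bijection of regions.
\item[(b)] The map $F\mapsto F^+$ sends each shelling of $\Delta$ to a shelling of $\Delta^+$.
\item[(c)] $\Bbbk[\Delta]$ and $\Bbbk[\Delta^+]$ have the same graded Betti numbers.
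\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\A$ consist of $A_1$ together with the facets which contain $v$ and are adjacent to a member of $A_1$. Suppose $F\in\A$ shares with $G$ a ridge $f$ avoiding $v$. Then $f$ lies in a member of $A_1$. This is clear if $F\in A_1$, and otherwise it holds because $f=F\setminus\set{v}$ is the only ridge of $F$ avoiding $v$. It follows that $G\in\A$, whether or not $G$ contains $v$. So every ridge between $\A$ and its complement contains $v$.

Now cone $\Delta$ with the vertex $w$ and twist at $v,w$ along $\A$. The result is $\Delta^+$, so Lemma~\ref{lem:twist} gives the isomorphism of chamber systems. The sets $A(u)$ for $u\neq v$ are unchanged, and $A(v)$ is replaced by $A_1$ and $A_2$. Thus the regions are the same.

(b) Let $F_1,\dots,F_t$ be a shelling and let $i<j$. We need a facet $F_k$ adjacent to $F_j$ with $k<j$, and a vertex of $F_j^+$ which lies in neither $F_i^+$ nor $F_k^+$. If $R(F_j)\setminus F_i$ contains a vertex $x\neq v$, we may use $x$ and any earlier facet containing $F_j\setminus\set{x}$.

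Otherwise $R(F_j)\setminus F_i=\set{v}$. Choose $k<j$ with $F_j\setminus F_k=\set{v}$. Both $F_i$ and $F_k$ contain $R(F_j)\setminus\set{v}$, so they are joined in $\Delta_{j-1}$ by a gallery of facets containing this face. None of these facets contains $v$, because $R(F_j)\notin\Delta_{j-1}$. Hence $F_i$ and $F_k$ lie in the same region of $v$. If they lie in $A_1$ we use the vertex $w$, and if they lie in $A_2$ we use $v$.

(c) Let $N$ be a set of vertices of $\Delta$ with $v\notin N$. Then $N\in\Delta^+$ if and only if $N\in\Delta$, and $N\cup\set{v,w}\in\Delta^+$ if and only if $N\cup\set{v}\in\Delta$. So the substitution $x_w\mapsto x_v$ maps $I_{\Delta^+}$ into $I_\Delta$.

Suppose $N\in\Delta$ but $N\cup\set{v}\notin\Delta$. By Lemma~\ref{lem:connected}, the facets containing $N$ all lie in one region of $v$. Hence one of $N\cup\set{v}$ and $N\cup\set{w}$ is a nonface of $\Delta^+$. So the substitution maps $I_{\Delta^+}$ onto $I_\Delta$, and $\Bbbk[\Delta]\cong\Bbbk[\Delta^+]/(x_w-x_v)$.

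Every facet of $\Delta^+$ contains $v$ or $w$, so $x_w-x_v$ lies in no minimal prime of the radical ideal $I_{\Delta^+}$. It is therefore a nonzerodivisor. Reducing a minimal free resolution of $\Bbbk[\Delta^+]$ modulo this linear form gives one of $\Bbbk[\Delta]$.
\end{proof}

A splitting keeps the number of regions fixed and increases the number of vertices which have a region. So repeated splitting of a shellable complex $\Delta$ ends with a shellable complex $\Delta^{\sep}$ in which every vertex has at most one region. The vertices of $\Delta^{\sep}$ other than cone vertices correspond to the regions of $\Delta$. Apart from cone vertices, the facet of $\Delta^{\sep}$ corresponding to $F$ is
\begin{equation}\label{eq:sep}
\set{K : K \text{ is a region of } \Delta \text{ and } F\notin K}.
\end{equation}
This lets us recognize shellings in terms of regions.

\begin{proposition}\label{prop:regionshelling}
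Consider the following condition on a total order $F_1,\dots,F_t$ of the facets of a pure complex $\Delta$:
\begin{itemize}
\item[(S)] For all $i<j$ there are a facet $F_k$ adjacent to $F_j$ with $k<j$, and a region containing $F_i$ and $F_k$ but not $F_j$.
\end{itemize}
The order is a shelling if and only if it satisfies (S).
\end{proposition}

\begin{proof}
Suppose (S) holds, and let the region it provides belong to the vertex $x$. The facet $F_j$ is adjacent to a member of this region without belonging to it, so $x\in F_j$. Hence $F_j\setminus F_k=\set{x}$ and $x\notin F_i$.

Conversely, a shelling of $\Delta$ gives a shelling of $\Delta^{\sep}$ by Lemma~\ref{lem:split}(b). By \eqref{eq:sep}, the definition of a shelling of $\Delta^{\sep}$ is exactly (S).
\end{proof}

\section{Complexes with the Chamber System of a Shellable Complex}\label{sec:proof}

In this section we fix a shelling $F_1,\dots,F_t$ of $\Delta$ and an isomorphism $\varphi$ from its chamber system to that of a pure complex $\Delta'$. Put
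\[
V_j=F_1\cup\dots\cup F_j \qquad\text{and}\qquad V'_j=F'_1\cup\dots\cup F'_j.
\]
A panel of $F_j$ is \textbf{old} if it lies in an earlier facet, and \textbf{new} otherwise. For $j\geq2$ the old panels of $F_j$ are the sets $F_j\setminus\set{x}$ with $x\in R(F_j)$, and there is at least one. When $f$ is a ridge of a facet $F$, we write $F/f$ for the unique vertex of $F\setminus f$.

\subsection{Counting Vertices}

\begin{lemma}\label{lem:count}
We have $c(\Delta')\leq c(\Delta)$. If equality holds, then for each $j\geq2$ one of the following occurs:
\begin{itemize}
\item[(i)] $F_j$ has exactly one old panel $f$, and $F_j/f\notin V_{j-1}$ and $F'_j/f'\notin V'_{j-1}$.
\item[(ii)] $F_j$ has at least two old panels, and $V_j=V_{j-1}$ and $V'_j=V'_{j-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
A facet is the union of any two of its ridges. So if $F_j$ has at least two old panels, then neither $F_j$ nor $F'_j$ contributes a new vertex. If $F_j$ has exactly one old panel $f$, then $R(F_j)=\set{F_j/f}$, so $F_j$ contributes exactly one new vertex. In this case the only vertex which $F'_j$ can contribute is $F'_j/f'$. Now $c(\Delta)$ and $c(\Delta')$ are the total numbers of vertices contributed at the steps $j\geq2$, and the lemma follows.
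\end{proof}

\subsection{Matching the Missing Vertices}

Let $X_j$ consist of the facets $F_1,\dots,F_j$ and all panels of $\Delta$ contained in at least one of them. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:matching}
Suppose $c(\Delta')=c(\Delta)$. Then for each $j$ there are bijections
\[
\beta_\sigma:V_j\setminus\sigma\longrightarrow V'_j\setminus\sigma',\qquad \sigma\in X_j,
\]
such that $\beta_f$ extends $\beta_F$ whenever $F\in X_j$ is a facet and $f$ is a panel of $F$.
\end{lemma}

Note that the last condition forces $\beta_f(F/f)=F'/f'$.

\begin{proof}
We induct on $j$ and write $F=F_j$. A new panel $h$ of $F$ lies in no other facet of $X_j$. So once $\beta_F$ is defined, we may define $\beta_h$ by extending $\beta_F$ with $F/h\mapsto F'/h'$. We therefore ignore new panels. For $j=1$, let $\beta_F$ be the empty map. For $j\geq 2$ there are the two cases of Lemma~\ref{lem:count}.

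In case (i), let $f$ be the old panel. Then $V_j\setminus F=V_{j-1}\setminus f$, and likewise in $\Delta'$. Let $\beta_F$ be the map $\beta_f$ from the previous step. Then extend every map from the previous step by $F/f\mapsto F'/f'$. All the required conditions hold.

In case (ii), we keep the maps from the previous step. Let $f=F\setminus\set{a}$ and $g=F\setminus\set{b}$ be any two old panels, and write $f'=F'\setminus\set{a'}$ and $g'=F'\setminus\set{b'}$. We claim that
\begin{equation}\label{eq:claim}
\beta_f(a)=a',\qquad \beta_g(b)=b',\qquad\text{and}\qquad \beta_f=\beta_g \ \text{ on } V_j\setminus F.
\end{equation}
Given this, the common restriction of these maps to $V_j\setminus F$ is the required bijection $\beta_F$.

To prove \eqref{eq:claim}, put $e=f\cap g$ and $e'=f'\cap g'$. By Lemma~\ref{lem:connected}, the link of $e$ in $\Delta_{j-1}$ is a connected graph. It contains $a$ and $b$, so it contains a path $b=z_0,z_1,\dots,z_k=a$ of distinct vertices. Set
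\[
f_i=e\cup\set{z_i}\quad(0\leq i\leq k),\qquad G_i=e\cup\set{z_{i-1},z_i}\quad(1\leq i\leq k).
\]
The $G_i$ are facets in $X_{j-1}$, and the $f_i$ are distinct panels in $X_{j-1}$ with $f_0=f$ and $f_k=g$. The maps $\beta_{f_{i-1}}$ and $\beta_{f_i}$ agree outside $G_i$, since both extend $\beta_{G_i}$.

Follow this gallery in $\Delta'$. In passing from $f'_{i-1}$ to $f'_i$, the vertex $p_i=G'_i/f'_{i-1}$ enters and the vertex $q_i=G'_i/f'_i$ leaves. The vertex $z_i$ lies in none of $G_1,\dots,G_{i-1}$, and $z_{i-1}$ lies in none of $G_{i+1},\dots,G_k$. Therefore
\begin{equation}\label{eq:enterleave}
p_i=\beta_{f_{i-1}}(z_i)=\beta_f(z_i)\qquad\text{and}\qquad q_i=\beta_{f_i}(z_{i-1})=\beta_g(z_{i-1}).
\end{equation}
The values of $\beta_g$ lie outside $g'$. So no vertex of $g'$ ever leaves, and in particular no vertex of $e'$ does. Since $e'\subset f'_0$, it follows that $e'\subset f'_i$ for every $i$.

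We may thus write $f'_i=e'\cup\set{z'_i}$, with $z'_0=b'$ and $z'_k=a'$. Then $p_i=z'_i$ and $q_i=z'_{i-1}$, and \eqref{eq:enterleave} becomes
\[
\beta_f(z_i)=z'_i\quad(1\leq i\leq k),\qquad \beta_g(z_i)=z'_i\quad(0\leq i\leq k-1).
\]
This gives the first two parts of \eqref{eq:claim}, and it shows that $\beta_f$ and $\beta_g$ agree on $z_1,\dots,z_{k-1}$. Any other vertex of $V_j\setminus F$ lies in none of the $G_i$, so the two maps agree on it as well.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is in Lemma~\ref{lem:count}.

(1) implies (3). Take the maps of Lemma~\ref{lem:matching} with $j=t$, and let $K$ be a region of a vertex $v$. If $F,G\in K$ share a panel $f$, then $\beta_F(v)=\beta_f(v)=\beta_G(v)$. So $v'=\beta_F(v)$ does not depend on $F\in K$, and $\varphi(K)$ is a connected set of facets avoiding $v'$. Suppose a facet $G'$ avoids $v'$ and shares a panel $f'$ with some $F'\in\varphi(K)$. Then $\beta_G^{-1}(v')=\beta_f^{-1}(v')=v$, so $G$ avoids $v$ and lies in $K$. Hence $\varphi(K)$ is a region of $v'$. The same argument with the inverse maps shows that every region of $\Delta'$ arises in this way.

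(3) implies (2). Condition (S) refers only to adjacency and regions. So by Proposition~\ref{prop:regionshelling}, an order is a shelling of $\Delta$ if and only if its image is a shelling of $\Delta'$. This also proves the assertion about shellings.

(2) implies (1). Apply Lemma~\ref{lem:count} to both $\varphi$ and $\varphi^{-1}$.

Thus (1), (2), and (3) are equivalent. Suppose they hold. By \eqref{eq:sep}, the map $\varphi$ is induced by an isomorphism between $\Delta^{\sep}$ and $(\Delta')^{\sep}$, once the one of smaller dimension has been coned enough times. By Lemma~\ref{lem:split}(a), these complexes are obtained from $\Delta$ and $\Delta'$ by coning and twisting. A twist remains a twist after coning, so all the cone vertices may be added at the start. Reversing the twists on the side of $\Delta'$ gives (4). Lemma~\ref{lem:split}(c) gives the equality of Betti numbers.

Finally, (4) implies (1). By Lemma~\ref{lem:twist}, twisting a shellable complex preserves its chamber system and the value of $c$. Since (1) implies (2), the twisted complex is again shellable. So $c$ is constant along any sequence of twists, and it is also unchanged by coning.
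\end{proof}

Corollary~\ref{cor:rigid} follows from a more general criterion.

\begin{proposition}\label{prop:rigid}
In the setting of Theorem~\ref{thm:main}, suppose that (1)--(4) hold and that $\dim\Delta'=\dim\Delta$. Suppose also that each vertex of $\Delta$ has exactly one region and that $\Delta'$ has no cone vertex. Then $\varphi$ is induced by a unique simplicial isomorphism.
\end{proposition}

\begin{proof}
Let $n$ be the number of vertices of $\Delta$. By (1) and (3), the complex $\Delta'$ has $n$ vertices and $n$ regions. Each of its vertices has at least one region, so each has exactly one. Hence there is a unique bijection $v\mapsto v'$ of vertices with $\varphi(A(v))=A(v')$. This equation says that $v\in F$ if and only if $v'\in F'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
Either hypothesis on $\Delta'$ gives conditions (1)--(4). Deleting a vertex $v$ of $\Delta$ leaves a Cohen--Macaulay complex of the same dimension, whose facets are therefore the members of $A(v)$. So $A(v)$ is nonempty and connected. Moreover, for each facet $F\ni v$, the ridge $F\setminus\set{v}$ lies in a member of $A(v)$. Hence every facet of $\Delta$ has $d$ panels. The same is then true of $\Delta'$, so every ridge of $\Delta'$ is a panel and $\Delta'$ has no cone vertex. Now apply Proposition~\ref{prop:rigid}.
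\end{proof}

\section{Recovering the Regions from a Shelling}\label{sec:algorithm}

Theorem~\ref{thm:main} shows that the chamber system of a shellable complex determines its regions. Here we find them explicitly. By \eqref{eq:sep} this produces a complex with the given chamber system, and in the doubly Cohen--Macaulay case that complex is $\Delta$.

\begin{theorem}\label{thm:algorithm}
Given the chamber system of a shellable complex and the order in which its facets appear in some shelling, the regions can be computed in time polynomial in the number of facets.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:proof}. Regard $X_j$ as a connected bipartite graph, joining each facet to its panels. For $v\in V_j$, call the connected components of $\set{\sigma\in X_j : v\notin\sigma}$ the \textbf{$j$-regions of $v$}. For each facet $F\in X_j$ and panel $f\subset F$, exactly one $j$-region contains $f$ but not $F$, and it belongs to the vertex $F/f$. Every $j$-region arises in this way, so there are polynomially many. A panel avoiding $v$ lies in a facet avoiding $v$, so the regions of $\Delta$ are obtained from the $t$-regions by discarding the panels.

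We compute the $j$-regions as subsets of $X_j$, without knowing the vertices to which they belong. The $1$-regions are the singletons $\set{h}$ for the panels $h$ of $F_1$. For $j\geq2$ we first insert $F=F_j$.

If $F$ has only one old panel $f$, we add $F$ to every $(j-1)$-region containing $f$. We also create the region $X_{j-1}$, which belongs to the new vertex.

Suppose instead that $F$ has at least two old panels. For each $v\in V_j\setminus F$ we must merge the $(j-1)$-regions of $v$ containing these panels and add $F$ to the result. Fix old panels $f$ and $g$, and let $e=f\cap g$. Let $Y$ be the set of facets $G\in X_{j-1}$ such that every $(j-1)$-region containing $G$ contains $f$ or $g$. This set is computable from the $(j-1)$-regions.

Each $G\in Y$ contains $e$, since otherwise $G$ would lie in a region of a vertex of $e$, and such a region contains neither $f$ nor $g$. Conversely, take a path $z_0,\dots,z_k$ in the link of $e$, with facets $G_i$ and panels $f_i$ as in the proof of Lemma~\ref{lem:matching}. A vertex missing from $G_i$ is missing from all of $G_1,\dots,G_i$ or from all of $G_i,\dots,G_k$, so $G_i\in Y$. Thus $f$ and $g$ are joined in $X_{j-1}$ by a path whose facets lie in $Y$. A shortest such path
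\[
f=f_0,\ G_1,\ f_1,\ \dots,\ G_k,\ f_k=g
\]
comes from a path $z_0,\dots,z_k$ of distinct vertices in the link of $e$.

Let $E_i$ be the region containing $f_{i-1}$ but not $G_i$, and let $L_i$ be the region containing $f_i$ but not $G_i$. Then $E_i$ is the region of $z_i$ containing $f$, and $L_i$ is the region of $z_{i-1}$ containing $g$. For every vertex of $V_j\setminus F$ other than $z_1,\dots,z_{k-1}$, the regions containing $f$ and $g$ already coincide. So the mergers required by the pair $f,g$ are those of $E_i$ with $L_{i+1}$ for $0<i<k$. We find these mergers for all pairs of old panels and perform them. We then add $F$ to each region containing $f$ except for $E_k$, which belongs to the vertex $F/f$.

In either case, we finish by adding each new panel $h$ of $F$ to every region containing $F$ and creating the region $\set{h}$, which belongs to $F/h$. Every step takes polynomial time.
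\end{proof}

\begin{remark}
A shelling order can itself be found from the chamber system by exhaustive search, as in \cite{Kalai,HM}. If $F_j$ has $r_j$ old panels in some order, then $\Delta$ has at most $\sum_j 2^{d-r_j}$ faces, with equality exactly for shellings. So the shellings of a shellable complex are the orders minimizing $\sum_j 2^{-r_j}$.
\end{remark}

\section{Posets and Further Examples}\label{sec:examples}

\subsection{Graphs of Maximal Chains}

Let $P$ be a finite, bounded, graded poset of rank at least two, with proper part $\overline{P}$ and order complex $\Delta(\overline{P})$. We call $P$ shellable or doubly Cohen--Macaulay when $\Delta(\overline{P})$ is. Every graded poset with an EL-labeling or a CL-labeling is shellable \cite{Bjorner,BW}.

Let $\Gamma(P)$ be the graph on the maximal chains of $P$ in which two chains are adjacent when they differ in exactly one element. The graph does not record the rank at which they differ. Still, three pairwise adjacent chains must all differ at the same rank. So the panels of $\Delta(\overline{P})$ correspond to the maximal cliques of $\Gamma(P)$ with at least two members, and an isomorphism $\Gamma(P)\to\Gamma(Q)$ is the same as an isomorphism of chamber systems.

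\begin{theorem}\label{thm:posets}
Let $P$ and $Q$ be finite, bounded, graded posets of rank at least two with $\Gamma(P)\cong\Gamma(Q)$, and suppose $P$ is shellable.
\begin{itemize}
\item[(a)] $|Q|-\rk Q\leq|P|-\rk P$, with equality if and only if $Q$ is shellable. In that case $\Delta(\overline{P})$ and $\Delta(\overline{Q})$ are related by coning and twisting.
\item[(b)] Suppose also that $P$ is doubly Cohen--Macaulay and that $Q$ is shellable of the same rank. Then $P$ and $Q$ have isomorphic comparability graphs. If $\overline{P}$ is not an ordinal sum of two nonempty posets, then $Q$ is isomorphic to $P$ or to its dual.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is Theorem~\ref{thm:main}. In part (b), Corollary~\ref{cor:rigid} gives an isomorphism $\Delta(\overline{P})\to\Delta(\overline{Q})$, and hence one of comparability graphs. Since $\Gamma(P)$ is connected, this isomorphism carries the ranks of $\overline{P}$ to the ranks of $\overline{Q}$ by some permutation. It remains to show that the permutation is the identity or the reversal when $\overline{P}$ is not an ordinal sum.

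Call two ranks linked if some chain omitting exactly those two ranks has a link which is not a complete bipartite graph. This relation is preserved by the isomorphism, and only consecutive ranks can be linked. So it suffices to show that $\overline{P}$ is an ordinal sum if some two consecutive ranks $i$ and $i+1$ are not linked.

Suppose $x<y,y'<z$ have ranks $i$, $i+1$, $i+1$, and $i+2$. By Lemma~\ref{lem:connected}, the maximal chains through $y$ and $z$ form a connected subgraph of $\Gamma(P)$. Consider a step in this subgraph which changes the element of rank $i$ from $x_1$ to $x_2$, and let $w$ be the element of rank $i-1$ in both chains. If $x_1<y'$, then $y'\in(w,z)$. This open interval is complete bipartite, so $x_2<y'$. Starting from $x$, we conclude that every element covered by $y$ is covered by $y'$, and symmetrically.

Since $\Gamma(P)$ is connected, all elements of rank $i+1$ therefore cover the same elements. So each of them covers every element of rank $i$, and $\overline{P}$ is an ordinal sum.
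\end{proof}

We now return to maximal chain descent orders. Let $\lambda$ be a CL-labeling of a graded poset $P$. Following \cite{Lacina}, there is a polygon move from $m$ to $m'$ if these maximal chains are adjacent and $m$ is ascending on the rooted interval of length two where they differ. The maximal chain descent order $P_\lambda(2)$ is the reflexive and transitive closure of the polygon moves. The labeling is polygon complete if every polygon move is a cover relation.

\begin{corollary}
Let $P$ and $Q$ be finite, bounded, graded posets of rank at least two in which every interval of length two has at most two interior elements. Let $\lambda$ and $\mu$ be polygon complete CL-labelings of $P$ and $Q$. If $P_\lambda(2)\cong Q_\mu(2)$ as abstract posets, then $\Delta(\overline{P})$ and $\Delta(\overline{Q})$ are related by coning and twisting. In particular, their Stanley--Reisner rings have the same graded Betti numbers.
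\end{corollary}

\begin{proof}
Of any two adjacent maximal chains, exactly one is ascending on the rooted interval where they differ. So the Hasse diagrams of $P_\lambda(2)$ and $Q_\mu(2)$ have underlying graphs $\Gamma(P)$ and $\Gamma(Q)$. Both posets are shellable, so Theorem~\ref{thm:main} applies.
\end{proof}

By \cite{Lacina}, the hypotheses hold for Bruhat intervals with reflection order labelings and for finite distributive lattices with linear extension labelings. Isomorphisms between the descent orders of distributive lattices are studied by Andorno and Lacina in \cite{AL}.

\subsection{The Hypotheses of the Main Theorem}

Our first example shows that the inequality in Theorem~\ref{thm:main} can be strict.

\begin{example}
The complex with facets $123,134,145,245$ has the same chamber system as the hexagons of Figure~\ref{fig:hexagons}, but it has only five vertices. It is not shellable, since the link of the vertex $2$ is disconnected.
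\end{example}

Our second example shows that shellability cannot be weakened to Cohen--Macaulayness over a field. Ceballos and Doolittle \cite{CD} give stronger examples of this kind, in which the two surfaces are not isomorphic.

\begin{example}
Let $\Delta$ be the six-vertex triangulation of the projective plane with facets
\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 245,\ 246,\ 346,\ 356.
\]
The complements of these sets in $\set{1,\dots,6}$ are the other ten triples, and they form another triangulation $\Delta'$ of the projective plane. Both complexes are Cohen--Macaulay over $\mathbb{Q}$, and $c(\Delta)=c(\Delta')=3$. Complementation is an isomorphism of their chamber systems. The five facets of $\Delta$ avoiding the vertex $1$ form a region, whose image is $\set{146,136,135,125,124}$. No vertex is avoided by all of these facets, so the image is not a region of $\Delta'$.
\end{example}

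\end{document}
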